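\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
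\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\homdim}{homdim}
\DeclareMathOperator{\realiz}{realiz}

\title[Lattice homology of arbitrary submodules]{Lattice homology of arbitrary
submodules of finite codimension and the single valuation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Independence Theorem of N\'emethi and Schefler attaches a lattice homology
to a submodule $N\le M$ of finite codimension, provided that $N$ is cut out by
discrete valuations. We remove this hypothesis and strengthen the conclusion:
every submodule of finite codimension has a canonical filtered homotopy type,
represented by the order complex of the annihilator lattice of $M/N$. Taking
into account that annihilators move in families, we also obtain a finite rank
categorification of $\dim M/N$ for every $N$. It has integral coefficients over
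$\C$ and \'etale coefficients over an arbitrary field.

As an application we compute the lattice homological dimension. N\'emethi and
Schefler conjectured that an integrally closed ideal of $k[x,y]$ of finite
codimension with no higher lattice homology is realized by one valuation. We
prove that this holds if and only if $k$ is algebraically closed. It fails in
three variables, already for monomial ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattice homology and valuations}\label{ss:setup}

Lattice homology was introduced by N\'emethi \cite{Nlat} for links of normal
surface singularities. Its analytic versions, due to \'Agoston and N\'emethi
\cite{AN1,AN2}, categorify the geometric genus and the delta invariant. In all
these theories one builds an increasing sequence of spaces $\{S_n\}_{n\in\Z}$
and forms the $\Z[U]$-module $\bH_*=\bigoplus_n H_*(S_n,\Z)$, where $U$ is
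induced by the inclusions. If $m_w$ is the least $n$ with $S_n\ne\emptyset$, the
Euler characteristic of $\bH_*$ is
\[
eu=-m_w+\sum_{n\ge m_w}\big(\chi(S_n)-1\big).
\]

N\'emethi and Schefler \cite{NS} found a common algebraic source of the analytic
theories. Let $k$ be a field, $\cO$ a Noetherian $k$-algebra and $M$ a finitely
generated $\cO$-module. A \emph{valuation} is a map
$v:\cO\to\Z_{\ge0}\cup\{\infty\}$ which takes some finite positive value and
satisfies $v(fg)=v(f)+v(g)$ and $v(f+g)\ge\min\{v(f),v(g)\}$. An
\emph{extension} of $v$ is a nonconstant map $v^M:M\to\Z\cup\{\infty\}$ which
satisfies the same inequality and $v^M(fm)=v(f)+v^M(m)$. A collection
$\cD=\{(v_i,v_i^M)\}_{i=1}^r$ defines, for $\ell\in\Z^r$,
\[
\cF(\ell)=\{f: v_i(f)\ge\ell_i\ \forall i\},\qquad
\cF^M(\ell)=\{m: v^M_i(m)\ge\ell_i\ \forall i\}.
\]
These subspaces are required to have finite codimension. One calls $\cD$ a
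\emph{realization} of $N=\cF^M(0)$. Put
\[
\fh(\ell)=\codim\cF(\ell),\qquad \fh^\circ(\ell)=\codim\cF^M(-\ell),\qquad
w_\cD=\fh+\fh^\circ-\fh^\circ(0).
\]
Let $S_{n,\cD}\subset\R^r$ be the union of the unit cubes, of all dimensions, on
whose vertices $w_\cD\le n$. The realization has the \emph{Combinatorial Duality
Property} (CDP) if $\fh$ and $\fh^\circ$ never both change along the same edge
of $\Z^r$. Doubling the valuations always achieves this.

The Independence Theorem \cite[Theorem 4.3.1]{NS} states that, for CDP
realizations, the homotopy type of each $S_{n,\cD}$ and the module $\bH_*$ depend
only on $N\le M$. Moreover $eu=\dim_kM/N$. The existence of a realization is a
strong restriction: for ideals it is equivalent to integral closedness
\cite[\S5.1]{NS}.

\subsection{The Independence Theorem for arbitrary submodules}

Now let $\cO$ be any commutative $k$-algebra and $N\le M$ any submodule of finite
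codimension $\delta$. For subsets $I\subset\cO$ and $L\subset M$ write
\[
I^\perp=\{m\in M: Im\subset N\},\qquad L^\perp=\{f\in\cO: fL\subset N\}.
\]
The submodules $I^\perp$ form the \emph{annihilator lattice} $\Lambda$. Let
$\Delta$ be its order complex, filtered by the weight
\begin{equation}\label{eq:weight}
w(L_0\subsetneq\dots\subsetneq L_q)=\codim L_q^\perp+\codim L_0-\delta.
\end{equation}
In Definition \ref{def:model} we single out a class of filtered CW complexes,
the \emph{models} of $N\le M$. The definition does not mention valuations.

\begin{theorem}[= Theorem \ref{th:indep}, Propositions \ref{prop:order} and
\ref{prop:cube}, Corollary \ref{cor:sym}]\label{th:A}
Let $N\le M$ be any submodule of finite codimension.

(a) Any two models of $N\le M$ are filtered homotopy equivalent, by an
equivalence which is canonical up to filtered homotopy.

(b) The complex $\Delta$ is a model.

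(c) Every realization $\cD$ of $N$ gives a model. If $\cD$ has the CDP, its
filtration is $\{S_{n,\cD}\}_n$. For two realizations of an ideal, the
equivalence and the homotopies can be chosen $\Z_2$-equivariant.
\end{theorem}

Here a map or a homotopy is \emph{filtered} if it preserves every $S_n$. Thus
$\bH_*(N\hookrightarrow M)$ is defined for all $N$, and it is given by a formula
in terms of $M/N$. For realizable $N$, the theorem also confirms the invariance
of the filtered homotopy type and of the chain homotopy type, which was expected
in \cite[\S12.4]{NS}.

\subsection{Categorification of the codimension}

A finite model exists exactly when $\Lambda$ is finite. This covers all
realizable submodules, and all submodules over a finite field. In general the
annihilators move in families, and the homology of the spaces $S_n(\Delta)$ may
have infinite rank. Finite rank is restored once the topology of these families
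is used.

\begin{theorem}[= Corollary \ref{cor:eufin}, Theorems \ref{th:compact} and
\ref{th:etale}]\label{th:B}
Let $N\le M$ be any submodule of finite codimension.

(a) If $\Lambda$ is finite, then $eu(\bH_*(N\hookrightarrow M))=\dim_kM/N$.

(b) If $k=\C$, then $N\le M$ has compact semialgebraic models. They are all
filtered homotopy equivalent, and they have $eu=\dim_\C M/N$.

(c) Over any field, and for any prime $\lambda\ne\operatorname{char}k$, there is
an \'etale lattice homology of $N\le M$ with coefficients in $\mathbb F_\lambda$.
Its reduced part is finite dimensional, and $eu=\dim_kM/N$.

If $\Lambda$ is finite, in particular if $N$ is realizable, then (b) and (c)
recover $\bH_*(N\hookrightarrow M)$ with the respective coefficients.
\end{theorem}

For instance, for a Gorenstein Artin $\C$-algebra the first nonempty space in (b)
is its Hilbert scheme of ideals (Example \ref{ex:gor}).

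\subsection{Homological dimension and the number of valuations}

For $N\ne M$ let $\homdim(N)$ be the largest $q$ with
$\bH_q(N\hookrightarrow M)\ne0$. If $N$ is realizable, let $\realiz(N)$ be the
least cardinality of a realization. Then $\homdim(N)\le\realiz(N)-1$.

N\'emethi and Schefler prove equality for integrally closed monomial ideals of
$k[x,y]$ \cite[Theorem 1.6.2]{NS}. They expect it for such ideals in any number
of variables \cite[\S10.3]{NS}, and they ask whether it can ever fail
\cite[\S15.2]{NS}. Their Conjecture 1.6.1 predicts that $\homdim(\cI)=0$ implies
$\realiz(\cI)=1$ for all integrally closed ideals $\cI\subset k[x,y]$ of finite
codimension. Theorem \ref{th:A} allows us to settle these questions.

\begin{theorem}[= Theorem \ref{th:homdim}]
If $N\ne M$, then $\homdim(N)-1$ is the top degree in which an open interval of
$\Lambda$ has nonzero reduced homology. Moreover, $\bH_1=0$ if and only if
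$\bH_{\ge1}=0$, if and only if $\Lambda$ is totally ordered.
\end{theorem}

\begin{theorem}[= Theorem \ref{th:plane}, Propositions \ref{prop:binary},
\ref{prop:monomial} and \ref{prop:pencil}]\label{th:D}
Consider proper integrally closed ideals $\cI$ of finite codimension.

(a) If $k$ is algebraically closed and $\cI\subset k[x,y]$ has $\bH_1=0$, then
$\realiz(\cI)=1$.

(b) Over every other field, some $\cI\subset k[x,y]$ has $\homdim(\cI)=0$ and
$\realiz(\cI)=2$.

(c) For every field and every $s\ge2$, some $\cI\subset k[x,y]$ has
$\homdim(\cI)=1$ and $\realiz(\cI)=s$.

(d) For every field, some monomial $\cI\subset k[x,y,z]$ has $\homdim(\cI)=0$ and
$\realiz(\cI)=2$. Among the $\cI\subset\C[x,y,z]$ with $\homdim(\cI)=0$, the
number $\realiz(\cI)$ is unbounded.
\end{theorem}

\subsection{Relation to earlier work}

The proof in \cite{NS} adjoins valuations one at a time and applies Quillen's
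fibre theorem. We use instead a universal property. Its proof is the classical
carrier argument \cite[Lemma 10.1]{Bj}; the main point is that the cubical
complexes of \cite{NS} have this property. Lattice cohomology of weighted posets
is studied in \cite{ANposet}, and subspace arrangements defined by valuations
appear in \cite{Ag,AN2,GN}. Our compact model adapts Vassiliev's topological
order complex of Grassmannians and its description by Hermitian matrices
\cite{Va,DV}.

Theorem \ref{th:D}(a) rests on the Zariski--Lipman theory of complete ideals
\cite{ZS,Li}. It also uses the correspondence between complete subideals of
colength one and points of a blow-up, studied by Fern\'andez-S\'anchez \cite{FS}.
A contrast between two and three generators, similar to the one in
Theorem \ref{th:D}, is known for totally ordered monoids \cite{EKMMW}.

\subsection{Structure of the article}

Section \ref{s:models} introduces models and proves Theorem \ref{th:A}. The
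finite rank theories are constructed in Section \ref{s:cat}. Section
\ref{s:homdim} computes the homological dimension, and Section \ref{s:single}
proves Theorem \ref{th:D}. The last two sections do not depend on Section
\ref{s:cat}.

\section{Lattice homology of arbitrary submodules}\label{s:models}

We fix $N\le M$ of finite codimension $\delta$, and put $Q=M/N$ and
$A=\cO/\Ann(Q)$. The algebra $A$ is finite dimensional, since it embeds in
$\operatorname{End}_k(Q)$.

\subsection{Models and the main theorem}

An \emph{orthogonal pair} is a pair $p=(I,L)$ of linear subspaces
$I\subset\cO$, $L\subset M$ of finite codimension with $IL\subset N$. Its weight
is
\[
w(p)=\codim I+\codim L-\delta .
\]
We write $(I,L)\preceq(I',L')$ if $I\subset I'$ and $L\subset L'$. Thus
$p\preceq p'$ implies $w(p)\ge w(p')$.

\begin{define}\label{def:model}
A \emph{model} of $N\le M$ is a CW complex $X$ whose points $x$ are labelled by
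orthogonal pairs $p(x)$, constant on open cells, such that for every orthogonal
pair $p$ the set
\[
X^p=\{x\in X: p\preceq p(x)\}
\]
is a nonempty contractible subcomplex. It is filtered by the subcomplexes
\[
S_n(X)=\{x: w(p(x))\le n\}=\bigcup_{w(p)\le n}X^p .
\]
A \emph{morphism} of models is a continuous map $\phi:X\to Y$ with
$p(x)\preceq p(\phi(x))$ for all $x$.
\end{define}

A morphism sends $X^p$ into $Y^p$, so it is filtered.

\begin{theorem}[Independence Theorem]\label{th:indep}
Let $X$ and $Y$ be models of $N\le M$. There is a cellular morphism $X\to Y$, and
any two morphisms $X\to Y$ are homotopic through morphisms. Every morphism is a
filtered homotopy equivalence. The cellular complexes $\bigoplus_nC_*(S_n(X))$
and $\bigoplus_nC_*(S_n(Y))$ are chain homotopy equivalent over $\Z[U]$.
\end{theorem}

\begin{proof}
Suppose a cellular morphism $\phi$ is defined on the $(q-1)$-skeleton of $X$. Let
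$e$ be a $q$-cell with label $p$. Its closure lies in the subcomplex $X^p$, so
$\phi$ maps its boundary into $Y^p$. Since $Y^p$ is a nonempty contractible CW
complex, $\phi$ extends over $e$ with values in the $q$-skeleton of $Y^p$. By
induction we obtain a cellular morphism.

Given two morphisms, run the same induction on $X\times[0,1]$ relative to
$X\times\{0,1\}$, giving $(x,t)$ the label $p(x)$. This yields a homotopy through
morphisms, which is cellular if its two ends are.

Finally, for morphisms $\phi:X\to Y$ and $\psi:Y\to X$, both composites are
homotopic through morphisms to the identity. Cellular choices of these maps and
homotopies give the statement about chain complexes.
\end{proof}

\subsection{The annihilator lattice}

The set $\Lambda$ is closed under intersections. Its least element is $N$ and its
greatest element is $M$. Every $K\in\Lambda$ satisfies $K^{\perp\perp}=K$, so
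$K\mapsto K^\perp$ is strictly decreasing on $\Lambda$.

Let $\Sigma$ be the simplicial complex of all finite nonempty subsets of
$\Lambda$. The order complex $\Delta\subset\Sigma$ consists of the totally ordered
subsets. We label a simplex $\sigma$ by the orthogonal pair
\[
p(\sigma)=\Big(\bigcap_{K\in\sigma}K^\perp,\ \bigcap_{K\in\sigma}K\Big).
\]
On $\Delta$ this gives the weight (\ref{eq:weight}).

\begin{prop}\label{prop:order}
Both $\Delta$ and $\Sigma$ are models. A finite model exists if and only if
$\Lambda$ is finite.
\end{prop}

\begin{proof}
Let $p=(I,L)$ be an orthogonal pair. The conditions $I\subset K^\perp$ and
$K\subset I^\perp$ are equivalent. Hence $\Delta^p$ and $\Sigma^p$ are the full
subcomplexes on the vertices $K$ with $L\subset K\subset I^\perp$. Both are cones
with apex $I^\perp$.

If $\Lambda$ is finite, so is $\Delta$. Conversely, the pairs $(K^\perp,K)$ with
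$K\in\Lambda$ are maximal for $\preceq$. Each of them must therefore occur as a
label in every model.
\end{proof}

\begin{define}
The \emph{lattice homology} of $N\le M$ is
$\bH_*(N\hookrightarrow M)=\bigoplus_nH_*(S_n(X),\Z)$, where $X$ is any model.
The summand indexed by $n$ has weight degree $-2n$.
\end{define}

The choice $X=\Delta$ shows that this module, and the filtered homotopy type
behind it, depend only on the $A$-module $Q$.

\subsection{Realizations as models}

Let $\cD$ be a realization of $N$, as in \S\ref{ss:setup}. Let $X_\cD$ be either
$\R^r$, or a rectangle $\{0\le x\le d\}$ with $d\in\Z_{\ge0}^r$ and
$\cF^M(-d)=M$. We use the cubical decomposition and the labels
\[
p(x)=\big(\cF(\lceil x\rceil),\ \cF^M(-\lfloor x\rfloor)\big).
\]
They are orthogonal pairs, because $\lceil x\rceil-\lfloor x\rfloor\ge0$.

\begin{prop}\label{prop:cube}
The complex $X_\cD$ is a model. If $\cD$ has the CDP, then
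$S_n(X_\cD)=S_{n,\cD}\cap X_\cD$ for all $n$.
\end{prop}

\begin{proof}
Let $p=(I,L)$ be an orthogonal pair. Write $v_i(I)$ and $v_i^M(L)$ for the least
values on $I$ and on $L$. These are integers. Indeed, $v_i^M$ is bounded below
since $M$ is finitely generated, and the elements of value $\infty$ form subspaces
of infinite codimension. We have
\begin{equation}\label{eq:box}
X_\cD^p=X_\cD\cap\prod_{i=1}^r\big[-v_i^M(L),\,v_i(I)\big].
\end{equation}
From $IL\subset N$ we get $-v_i^M(L)\le v_i(I)$. In the case of a rectangle we
also have $v_i(I)\ge0$ and $-v_i^M(L)\le d_i$. So (\ref{eq:box}) is a nonempty box
with integral vertices, and $X_\cD$ is a model.

For $J\subset\{1,\dots,r\}$ put $e_J=\sum_{i\in J}e_i$. The open cube with
opposite vertices $\ell$ and $\ell+e_J$ has weight
\[
\omega=\fh(\ell+e_J)+\fh^\circ(\ell)-\delta .
\]
By monotonicity $w_\cD\le\omega$ at each of its vertices. It remains to find,
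under the CDP, a vertex where equality holds.

Choose a minimal $J'\subset J$ such that $u=\ell+e_{J'}$ satisfies
$\fh(u)=\fh(\ell+e_J)$. For $i\in J'$ we have $\fh(u-e_i)<\fh(u)$, so the CDP
gives $\cF^M(-u+e_i)=\cF^M(-u)$. Intersecting over $i\in J'$ gives
$\cF^M(-\ell)=\cF^M(-u)$; this is trivially true if $J'$ is empty. Hence
$w_\cD(u)=\omega$.
\end{proof}

In particular a realizable submodule has a finite model, so its annihilator
lattice is finite.

Suppose now that $M=\cO$. Every extension has the form $v_i^M=v_i-d_i$. We take
$X_\cD=\R^r$, or the rectangle $\{0\le x\le d\}$ if $d\ge0$. The involution
$\tau(x)=d-x$ interchanges the two components of the label.

\begin{cor}\label{cor:sym}
If $\cD$ and $\cD'$ realize the same ideal, then $X_\cD$ and $X_{\cD'}$ are
$\Z_2$-equivariantly filtered homotopy equivalent.
\end{cor}

\begin{proof}
If $\phi:X_\cD\to X_{\cD'}$ is a morphism, so is $\tau'\phi\tau$. The boxes
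(\ref{eq:box}) are convex, so $\frac12(\phi+\tau'\phi\tau)$ is an equivariant
morphism. Construct one in the opposite direction in the same way. The straight
line homotopies from the two composites to the identity maps are equivariant, and
by convexity they consist of morphisms.
\end{proof}

\section{Categorification without realizability}\label{s:cat}

\subsection{The Euler characteristic}

\begin{lemma}\label{lem:eu}
Let $X$ be a finite CW complex. Let $u_1,u_2$ be nonnegative integer functions on
its cells such that $\{u_i\le n\}$ is a nonempty contractible subcomplex for every
$n\ge0$. Then the filtration by $w=u_1+u_2-\delta$ has $eu=\delta$.
\end{lemma}

\begin{proof}
Put $\epsilon_\sigma=(-1)^{\dim\sigma}$, so that
$\sum_\sigma\epsilon_\sigma=\chi(X)=1$. Let $u$ be one of $u_1,u_2,w$, and let
$m=\min u$. Then
\[
\sum_\sigma\epsilon_\sigma\,(u(\sigma)-m)
=\sum_{n\ge m}\ \sum_{u(\sigma)>n}\epsilon_\sigma
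=\sum_{n\ge m}\big(1-\chi(\{u\le n\})\big).
\]
For $u=u_i$ this says $\sum\epsilon_\sigma u_i(\sigma)=0$. For $u=w$ it gives the
familiar formula $eu=-\sum\epsilon_\sigma w(\sigma)$ (cf.\ \cite[\S2.1]{NS}). By
linearity this equals $\delta$.
\end{proof}

\begin{cor}\label{cor:eufin}
If $\Lambda$ is finite, then $eu(\bH_*(N\hookrightarrow M))=\delta$.
\end{cor}

\begin{proof}
On $\Delta$ take $u_1=\codim L_q^\perp$ and $u_2=\codim L_0$. Their sublevel sets
are cones with apex $N$ and $M$, respectively.
\end{proof}

\subsection{Compact models over $\C$}

In the rest of this section, pairs $p=(I,L)$ consist of subspaces of $A$ and $Q$.
Such a pair is orthogonal if $IL=0$, and its weight is
$w(p)=\dim A-\dim I-\dim L$. First let $k=\C$.

\begin{define}
A \emph{compact model} of $N\le M$ is a compact semialgebraic set $X$, labelled by
orthogonal pairs $p(x)=(I(x),L(x))$, with the following properties.

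(i) The sets $\{(x,a):a\in I(x)\}\subset X\times A$ and
$\{(x,m):m\in L(x)\}\subset X\times Q$ are closed and semialgebraic.

(ii) The set $X^p=\{x:p\preceq p(x)\}$ is nonempty and contractible for every
orthogonal pair $p$.

As before, $S_n(X)=\{x:w(p(x))\le n\}$.
\end{define}

If $\Lambda$ is finite, then $\Delta$ is a compact model, with labels taken modulo
$\Ann(Q)$ and $N$.

For the general case fix Hermitian metrics on $A$ and $Q$. Let $\cH$ be the set of
pairs $(B,C)$ of Hermitian operators on $A$ and on $Q$ such that
\[
0\le B\le1,\qquad 0\le C\le 1,\qquad (\im B)\cdot(\im C)=0 .
\]
We label $(B,C)$ by the pair $(\ker(1-B),\ker(1-C))$.

\begin{theorem}\label{th:compact}
The set $\cH$ is a compact model, and every compact model is filtered homotopy
equivalent to it. The spaces $S_n(\cH)$ are finite complexes, contractible for
$n\gg0$, and $eu=\delta$.
\end{theorem}

\begin{proof}
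The last condition in the definition of $\cH$ says that $(Ba)\cdot(Cm)=0$ for all
$a$ and $m$. So $\cH$ is compact and semialgebraic, and (i) is clear.

Write $\Pi_I$ for the orthogonal projection onto $I$. Let $p=(I,L)$ be orthogonal.
Then $(\Pi_I,\Pi_L)\in\cH^p$. If $(B,C)\in\cH^p$, then $(1-t)B+t\Pi_I$ fixes $I$
pointwise and has image in $\im B$. The same holds for $C$ and $L$. Hence $\cH^p$
is star-shaped about $(\Pi_I,\Pi_L)$, which proves (ii).

Let $X$ be any compact model. Consider the compact semialgebraic sets
\[
W_n=\{(x,B,C)\in X\times S_n(\cH):\ \im B\subset I(x),\ \im C\subset L(x)\}.
\]
The fibre of $W_n\to S_n(\cH)$ over $(B,C)$ is $X^{(\im B,\im C)}$, which is
contractible.

The fibre of $W_n\to X$ over $x$ consists of the operators $0\le B,C\le1$ with
images in $I(x)$ and $L(x)$ and with
\[
\dim\ker(1-B)+\dim\ker(1-C)\ge\dim A-n .
\]
It is nonempty exactly when $x\in S_n(X)$. In that case it is star-shaped about
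$(\Pi_{I(x)},\Pi_{L(x)})$, since these projections fix every vector fixed by $B$
and $C$, respectively.

By Smale's Vietoris theorem \cite{Sm}, a continuous surjection of compact
polyhedra whose fibres are contractible and locally contractible is a homotopy
equivalence. Compact semialgebraic sets can be triangulated, compatibly with any
finite family of semialgebraic subsets. So both projections
\[
S_n(X)\longleftarrow W_n\longrightarrow S_n(\cH)
\]
are homotopy equivalences, and they commute with the inclusions.

A filtered map of finite filtered complexes which is a homotopy equivalence on
each level is a filtered homotopy equivalence. Indeed, the proof of Whitehead's
theorem builds a right homotopy inverse cell by cell, and each cell can be treated
within the first level containing it. Applying this once more to the right inverse
shows that it is two-sided.

Finally put $u_1=\rk(1-B)$ and $u_2=\rk(1-C)$, so that $w=u_1+u_2-\delta$. For
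$n\ge0$ the closed set $\{u_1\le n\}$ is contractible: first scale $C$ to $0$, then
move $B$ linearly to $1$. The argument for $u_2$ is symmetric. In particular $\cH$
is contractible. Now triangulate $\cH$ compatibly with these sets and apply Lemma
\ref{lem:eu}.
\end{proof}

\begin{example}\label{ex:gor}
Let $Q=A$ be a Gorenstein Artin algebra. Every ideal $I$ satisfies
$\dim I+\dim\Ann(I)=\dim A$. Hence an orthogonal pair $(I,L)$ has $w\ge0$, with
equality exactly when $I$ is an ideal and $L=\Ann(I)$. Applying this to
$(\im B,\im C)$ shows that the points of $S_0(\cH)$ are the pairs
$(\Pi_I,\Pi_{\Ann(I)})$. So $m_w=0$, and $S_0(\cH)$ is the space of all ideals of
$A$. For $A=\C[x,y]/(x^2,y^2)$ it consists of four points and a projective line.
\end{example}

\begin{example}
For realizable submodules over a local $\C$-algebra, $S_n$ is contractible when
$n\ge1$ \cite[Theorem 1.6.3]{NS}. This does not extend to all submodules. Let
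$Q=V_1\oplus V_2$ with $\dim V_i=2$, and let
$A=\C\oplus\operatorname{Hom}(V_1,V_2)$. The point $(0,1)\in\cH$ has weight
$5-4=1$. Near it $C$ is invertible, so $B=0$, and then $w\le1$ forces $C=1$. Thus
this point is isolated in $S_1(\cH)$, which also contains $(1,0)$.
\end{example}

\subsection{Arbitrary ground fields}

Let $k$ be any field, $\bar k$ an algebraic closure, and
$\lambda\neq\operatorname{char}k$ a prime. The pairs of subspaces of
$A\otimes\bar k$ and $Q\otimes\bar k$ form a projective variety $\mathbb G$, a
disjoint union of products of Grassmannians. Let $\overline\Lambda\subset\mathbb G$
be the Zariski closure of the set of points given by $(K^\perp,K)$, $K\in\Lambda$.
Put
\[
P=\{p\in\mathbb G: p\preceq p'\text{ for some }p'\in\overline\Lambda\},\qquad
P_n=\{p\in P:w(p)\le n\}.
\]
These sets are closed, because $\overline\Lambda$ is proper. If $k=\bar k$, then
$P$ is the variety of all orthogonal pairs.

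For a closed subset $P'\subset P$, the chains $p_0\preceq\dots\preceq p_q$ in $P'$
form a simplicial variety $\mathcal NP'$. We write $H^*$ for \'etale cohomology
with coefficients in $\mathbb F_\lambda$, and define
\[
\bH_*^{\mathrm{et}}(N\hookrightarrow M)=\bigoplus_nH^*(\mathcal NP_n)^\vee .
\]
We use three standard properties of the cohomology of simplicial schemes
$Y_\bullet$ (see \cite[\S5]{De} and \cite{Fr}): the spectral sequence
$H^j(Y_q)\Rightarrow H^{q+j}(Y_\bullet)$, invariance under simplicial homotopy, and
the Mayer--Vietoris spectral sequence of a finite closed cover.

\begin{theorem}\label{th:etale}
Each $H^*(\mathcal NP_n)$ is finite dimensional, $\mathcal NP_n$ is acyclic for
$n\gg0$, and $eu(\bH_*^{\mathrm{et}})=\delta$. If $\Lambda$ is finite, then
$\bH_*^{\mathrm{et}}\cong\bigoplus_nH_*(S_n(\Delta),\mathbb F_\lambda)$ as bigraded
$\mathbb F_\lambda[U]$-modules.
\end{theorem}

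\begin{proof}
Call the list of the dimensions of all subspaces in a chain its \emph{type}. The
type is locally constant, and it detects whether the chain is strict. So the
normalized first page of the spectral sequence is the cohomology of the varieties
of strict chains. These have finitely many types, which gives finite
dimensionality.

For a type $\sigma$ of strict chains $p_0\prec\dots\prec p_q$, let
$\epsilon_\sigma$ be $(-1)^q$ times the Euler characteristic of the variety of such
chains in $P$. Let $u$ be one of $u_1=\codim I$, $u_2=\codim L$ and $w$, and put
$u(\sigma)=u(p_0)$. Since $u$ is decreasing for $\preceq$, we get
\[
\chi(\mathcal N\{u\le n\})=\sum_{u(\sigma)\le n}\epsilon_\sigma .
\]

Two order preserving morphisms $\alpha\preceq\beta$ induce simplicially homotopic
maps of nerves. The relations $(I,L)\succeq(I,0)\preceq(A\otimes\bar k,0)$
therefore show that $\mathcal N\{u_1\le n\}$ is acyclic for $n\ge0$. The same holds
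for $u_2$, and in particular $\mathcal NP$ is acyclic. The computation in Lemma
\ref{lem:eu} now applies with these $\epsilon_\sigma$ and gives $eu=\delta$.

Let $\Lambda$ be finite. Then $\mathcal NP_n$ is covered by the nerves of the closed
sets $\{p\in P_n:p\preceq(K^\perp,K)\}$, $K\in\Lambda$. Consider the intersection of
those indexed by a simplex $\sigma$ of $\Sigma$. If $\sigma\subset S_n(\Sigma)$, it
has the greatest element $p(\sigma)$, so its nerve is acyclic. Otherwise it is
empty. Mayer--Vietoris gives
$H^*(\mathcal NP_n)\cong H^*(S_n(\Sigma),\mathbb F_\lambda)$, naturally in $n$. We
conclude by Theorem \ref{th:indep}.
\end{proof}

\section{Lattice homological dimension}\label{s:homdim}

\subsection{Intervals of the annihilator lattice}

We return to the models of Section \ref{s:models} and write $S_n=S_n(\Delta)$. For
$K\subset L$ in $\Lambda$ put
\[
w[K,L]=\codim L^\perp+\codim K-\delta .
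\]
This number increases strictly when the interval $[K,L]$ is enlarged. For
$K\subsetneq L$ let $\Delta(K,L)$ be the order complex of the open interval. We use
the convention $\widetilde H_{-1}(\emptyset)=\Z$.

\begin{theorem}\label{th:homdim}
Let $N\ne M$. For every $q\ge1$ and every $n$,
\begin{equation}\label{eq:rel}
H_q(S_n,S_{n-1})\cong
\bigoplus_{K\subsetneq L,\ w[K,L]=n}\widetilde H_{q-2}(\Delta(K,L)).
\end{equation}
Consequently
\[
\homdim(N)=1+\max\{j:\widetilde H_j(\Delta(K,L))\ne0
\text{ for some }K\subsetneq L\text{ in }\Lambda\}.
\]
Furthermore, the following conditions are equivalent:

(i) $\bH_{\ge1}(N\hookrightarrow M)=0$;

(ii) $\bH_1(N\hookrightarrow M)=0$;

(iii) $\Lambda$ is totally ordered;

(iv) for $f_1,f_2\in\cO$ and $m_1,m_2\in M$, if $f_1m_2,f_2m_1\in N$, then
$f_1m_1\in N$ or $f_2m_2\in N$.
\end{theorem}

\begin{proof}
Deleting an end of a chain lowers its weight, and deleting an inner member does
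not. So $C_*(S_n,S_{n-1})$ is a direct sum over the intervals $[K,L]$ of weight $n$.
For $K\ne L$ the summand is, up to sign, the augmented chain complex of
$\Delta(K,L)$ shifted by two. This proves (\ref{eq:rel}).

Let $g$ be the largest $q$ for which one of the groups (\ref{eq:rel}) is nonzero. It
exists, because chains have length at most $\delta$ and some open interval is empty.
For $q\ge g$ all maps $H_q(S_n)\to H_q(S_{n+1})$ are injective. Since $S_n=\Delta$
is contractible for $n\gg0$, we get $\bH_q=0$. Hence a nonzero group
$H_g(S_n,S_{n-1})$ injects into $H_{g-1}(S_{n-1})$. Therefore $\homdim(N)=g-1$.

If (iii) holds, each $\Delta(K,L)$ is empty or a simplex, so (i) follows. Clearly
(i) implies (ii).

Suppose (iii) fails. Among the intervals which are not totally ordered choose one,
$[K,L]$, of least weight $n$. Let $C,C'$ be incomparable members of it. Choose
$C_0\in[K,C]$ such that $C$ covers $C_0$. Define a $1$-cochain $\theta$ on $S_{n-1}$
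by
\[
\theta(K_0\subsetneq K_1)=
\begin{cases}1&\text{if }K_0\subset C_0\text{ and }C\subset K_1,\\
0&\text{otherwise.}\end{cases}
\]
Consider a triangle $K_0\subsetneq K_1\subsetneq K_2$ of $S_{n-1}$. The interval
$[K_0,K_2]$ is totally ordered. If it contains $C_0$ and $C$, then exactly one of
$K_1\subset C_0$ and $C\subset K_1$ holds. Otherwise $\theta$ vanishes on all three
edges. So $\theta$ is a cocycle. The closed edge path $K,C,L,C',K$ lies in
$S_{n-1}$, and $\theta$ is nonzero only on its first edge. Thus
$H_1(S_{n-1})\ne0$, and (ii) fails.

Finally, (iv) says that the submodules $\{f\}^\perp$, $f\in\cO$, are totally
ordered. Every member of $\Lambda$ is a finite intersection of these, so (iv) is
equivalent to (iii).
\end{proof}

\section{Ideals realized by a single valuation}\label{s:single}

In this section $M=\cO$ is a polynomial ring and $N=\cI$ is an ideal. A realization
amounts to a presentation $\cI=\bigcap_i\{v_i\ge d_i\}$, and we may always take
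$d_i=v_i(\cI)$. We write $\fm$ for the ideal of the origin, and
\emph{complete} means integrally closed.

\subsection{Complete ideals in dimension two}

Let $k$ be algebraically closed and $R=k[x,y]_\fm$. All ideals in this subsection
have finite colength. We recall some facts from \cite[Appendix 5]{ZS} and
\cite[\S\S7, 12, 18, 23]{Li}.

Let $\tX\to\operatorname{Spec}R$ be a nontrivial composition of blow-ups of closed
points. Any finite set of ideals becomes invertible on a suitable $\tX$. The
exceptional curves $E$ form a normal crossing divisor whose dual graph is a tree,
and their intersection form is unimodular. An integral exceptional cycle $Z$ is
\emph{antinef} if $Z\cdot E\le0$ for all $E$. Put $I_Z=H^0(\tX,\cO_{\tX}(-Z))$.

\begin{itemize}
\item[(Z1)] The map $Z\mapsto I_Z$ is a bijection from the antinef cycles onto the
complete ideals which are invertible on $\tX$. One has
$I_Z\cO_{\tX}=\cO_{\tX}(-Z)$.
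\item[(Z2)] For antinef $Z$ the blow-up $\Bl(I_Z)$ is normal. The morphism
$\tX\to\Bl(I_Z)$ has connected fibres, and it contracts exactly the curves $E$ with
$Z\cdot E=0$.
\item[(Z3)] For antinef $Z$ one has $\dim_kR/I_Z=-Z\cdot(Z+K_{\tX})/2$.
\end{itemize}

We also use that the closed fibre of $\Bl(J)$ is embedded in $\mathbb P(J/\fm J)$.
So for any two distinct closed points of it, some element of $J$, viewed as a
section of $J\cO_{\Bl(J)}$, vanishes at the first point but not at the second.

Fix a complete ideal $I\subsetneq R$. Call $J$ \emph{adjacent} to $I$ if it is
minimal among the complete ideals strictly containing $I$. The next lemma is
essentially known (compare \cite[Theorem 3.5]{FS}).

\begin{lemma}\label{lem:adj}
If $J$ is adjacent to $I$, then $\dim_kJ/I=1$. The elements of $I$, viewed as
sections of $J\cO_{\Bl(J)}$, have exactly one common zero $P_J$.
\end{lemma}

\begin{proof}
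If there were no common zero, $I$ and $J$ would generate the same ideal sheaf on
$\Bl(J)$. Then $J$ would be integral over $I$, which is false. All common zeros lie
in the closed fibre. Let $P$ be a closed one, and let $J_P\subset J$ consist of the
sections vanishing at $P$.

The ideal $J_P$ has codimension one in $J$. It is complete, because
$J_P=\{f\in J:\nu(f)>\nu(J)\}$ for any Krull valuation $\nu$ with centre $P$. By
minimality $J_P=I$. Distinct closed points give distinct subspaces $J_P$, so $P$ is
unique.
\end{proof}

Suppose $I$ and $J$ are invertible on $\tX$, say $I=I_D$ and $J=I_{D-Y}$ with $Y>0$.
By Lemma \ref{lem:adj}, the support $T$ of $Y$ is the fibre of $\tX\to\Bl(J)$ over
$P_J$. By (Z2),
\begin{equation}\label{eq:T}
T\text{ is connected, and }(D-Y)\cdot E=0\text{ for every }E\subset T.
\end{equation}

The following lemma is the key step.

\begin{lemma}\label{lem:key}
Let $J_1=I_{D-Y_1}$ and $J_2=I_{D-Y_2}$ be adjacent to $I=I_D$. Suppose that the
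supports $T_1,T_2$ of $Y_1,Y_2$ are disjoint. Then there are $f_1,f_2,g_1,g_2\in R$
with
\[
f_1g_2,\ f_2g_1\in I,\qquad f_1g_1,\ f_2g_2\notin I .
\]
\end{lemma}

\begin{proof}
Put $Z=D-Y_1-Y_2$. By (\ref{eq:T}) and disjointness, $Z\cdot E=0$ for
$E\subset T_1\cup T_2$. For every other $E$,
\begin{equation}\label{eq:Z}
Z\cdot E\le-Y_1\cdot E-Y_2\cdot E\le0 .
\end{equation}
So $Z$ is antinef. From (Z3) and Lemma \ref{lem:adj} we obtain
\begin{equation}\label{eq:two}
\dim_kI_Z/I=\dim_kJ_1/I+\dim_kJ_2/I+Y_1\cdot Y_2=2 .
\end{equation}

The shortest path from $T_1$ to $T_2$ in the dual tree has at least one inner
vertex. Let $E_1$ be the first and $E_2$ the last inner vertex. By (\ref{eq:Z}) we
have $Z\cdot E_i\le-1$, and $Z\cdot E_1\le-2$ if $E_1=E_2$.

By unimodularity there is an integral cycle $Z_1$ with $Z_1\cdot E_1=-1$ and
$Z_1\cdot E=0$ for all $E\ne E_1$. Put $Z_2=Z-Z_1$. Then each $Z_i$ is antinef,
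satisfies $Z_i\cdot E_i<0$, and has intersection number zero with all curves of
$T_1\cup T_2$.

Hence $\tX\to\Bl(I_{Z_i})$ contracts $T_1$ and $T_2$ to points. These points are
distinct. Indeed, a connected fibre containing $T_1$ and $T_2$ would contain $E_i$,
which is not contracted. So there are $f_1,f_2\in I_{Z_1}$ such that $f_j$, as a
section of $\cO_{\tX}(-Z_1)$, has no zero on $T_j$ and vanishes on $T_{3-j}$. Choose
$g_1,g_2\in I_{Z_2}$ in the same way.

Pick closed points $t_j\in T_j$. Evaluating sections of $\cO_{\tX}(-Z)$ at $t_1$ and
$t_2$ gives a linear map $I_Z\to k^2$ which kills $I$. The images of $f_1g_1$ and
$f_2g_2$ form a basis of $k^2$. By (\ref{eq:two}) the kernel is exactly $I$, and it
contains $f_1g_2$ and $f_2g_1$.
\end{proof}

\subsection{The proof of the conjecture over algebraically closed fields}

\begin{theorem}\label{th:plane}
Let $k$ be algebraically closed, and let $\cI\subsetneq k[x,y]$ be an integrally
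closed ideal of finite codimension. Then $\bH_1(\cI\hookrightarrow k[x,y])=0$ if and
only if $\cI$ is realized by a single valuation.
\end{theorem}

\begin{proof}
One valuation gives the model $\R$, whose subcomplexes have $H_1=0$.

Conversely, assume $\bH_1=0$. By Theorem \ref{th:homdim} the lattice $\Lambda$ is
totally ordered. So $k[x,y]/\cI$ has no idempotent $e\ne0,1$, since $e$ and $1-e$
would have incomparable annihilators. After a translation, $\cI$ is $\fm$-primary.
Then $I=\cI R$ is complete and $R/I=k[x,y]/\cI$, so $I$ satisfies condition (iv) of
Theorem \ref{th:homdim}.

\smallskip
\emph{Step 1: there is a valuation ring $V$ dominating $R$ with $IV\cap R=I$.}

Let $\mathfrak Z$ be the space of valuation rings of $k(x,y)$ containing $R$, with
the Zariski topology. It is quasi-compact, and the centre maps
$\mathfrak Z\to\Bl(J)$ are continuous \cite[Ch.~VI, \S17]{ZS}. For $J$ adjacent to
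$I$, let $\mathfrak Z_J$ be the closed set of valuation rings with centre $P_J$.

Take finitely many adjacent ideals $J_1,\dots,J_t$. Choose $\tX$ on which they and
$I$ are invertible, and let $T_1,\dots,T_t$ be the corresponding connected curves.
By Lemma \ref{lem:key} and condition (iv), any two of them meet.

Subdivide each edge of the dual tree by a vertex representing the corresponding
intersection point. The components of $T_i$, together with all intersection points
lying on $T_i$, span a subtree. These subtrees meet pairwise. By the Helly property
of subtrees of a tree, they have a common vertex. Thus $T_1,\dots,T_t$ have a common
point, and any valuation ring centred there lies in all $\mathfrak Z_{J_i}$.

By quasi-compactness some $V$ lies in $\mathfrak Z_J$ for every adjacent $J$. It
dominates $R$. For each adjacent $J$ we have $IV\subset\fm_V\,JV$, so
$J\not\subset IV$. The complete ideal $IV\cap R$ thus contains $I$ but no adjacent
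ideal. Hence it equals $I$.

\smallskip
\emph{Step 2: $V$ can be replaced by a discrete valuation ring.}

Since $k$ is algebraically closed, the residue field of $V$ has a $k$-valued place
over $k$. Composing with it shrinks $V$ to a valuation ring with residue field $k$.
This ring still dominates $R$ and still satisfies $IV\cap R=I$. Let $\nu$ be its
valuation, so that $I=\{f\in R:\nu(f)\ge\nu(I)\}$.

Elements of $R\setminus I$ with distinct values are linearly independent modulo $I$.
So only finitely many values occur on $R\setminus I$, say
\[
\nu(f_1)<\dots<\nu(f_s)<\nu(I).
\]
If $\nu(f)=\nu(f_j)$, then $\nu(f-cf_j)>\nu(f)$ for some $c\in k$. Therefore
$f_1,\dots,f_s$ is a basis of $R/I$.

Consider the Noetherian domain
\[
R'=R[f_2/f_1,\ \dots,\ f_s/f_{s-1},\ I/f_s]\subset V .
\]
The prime $\mathfrak p=\fm_V\cap R'$ contains $\fm$ and all the adjoined fractions.
Some discrete valuation ring of $k(x,y)$ dominates $R'_{\mathfrak p}$
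\cite[Theorem 6.3.3]{SH}. Its valuation $v$ satisfies
\[
v(\fm)>0,\qquad v(f_1)<\dots<v(f_s)<v(I).
\]
Every $f\in R\setminus I$ is a nontrivial linear combination of the $f_j$ plus an
element of $I$, so $v(f)<v(I)$. Hence $\cI=\{f\in k[x,y]:v(f)\ge v(I)\}$. Finally,
$v(\fm)>0$ ensures that all the ideals $\{v\ge n\}$ have finite codimension.
\end{proof}

\subsection{Other fields and higher homological dimension}

Let $k$ be any field. For a nonzero binary form $G$ put $\cI_G=kG+\fm^{\deg G+1}$.
We write $\bar f$ for the initial form of a polynomial $f$.

\begin{prop}\label{prop:binary}
Let $F=p_1\cdots p_s$ be a product of $s\ge1$ pairwise nonproportional irreducible
binary forms. Then $\cI_F$ is integrally closed and $\realiz(\cI_F)=s$. If $F$ has
two nonproportional divisors of the same degree, then $\homdim(\cI_F)=1$. Otherwise
$\homdim(\cI_F)=0$.
\end{prop}

\begin{proof}
Put $d=\deg F$. Blow up the origin, and let $v_i$ be the order function at the closed
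point $p_i=0$ of the exceptional line. Then $v_i(f)\ge\ord f$, with strict inequality
exactly when $p_i$ divides $\bar f$. Hence $\cI_F=\bigcap_i\{v_i\ge d+1\}$. So
$\cI_F$ is integrally closed and $\realiz(\cI_F)\le s$.

Let $v$ be any valuation, and put $\mu=v(\fm)<\infty$. Two coprime binary forms
generate all forms of large degree. So $v(p_i)>\mu\deg p_i$ holds for at most one
$i$. For every other $i$, the ideal
\[
J_i=(F/p_i)\,\fm^{\deg p_i}+\fm^{d+1}\supsetneq\cI_F
\]
has $v(J_i)=\min\{v(F),(d+1)\mu\}=v(\cI_F)$. A realization by fewer than $s$
valuations would therefore force $J_i\subset\cI_F$ for some $i$. Hence
$\realiz(\cI_F)=s$.

Let $f$ have order $j\le d$. Then $\{f\}^\perp=\cI_{F/\bar f}$ if $\bar f$ divides
$F$, and $\{f\}^\perp=\fm^{d+1-j}$ otherwise. Also $\fm^j=(\fm^{d+1-j})^\perp$ for
$0\le j\le d$. It follows that
\[
\Lambda=\{\fm^j:0\le j\le d\}\cup\{\cI_G:G\text{ divides }F\}.
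\]
Each power of $\fm$ is comparable with all members of $\Lambda$. So an open interval
containing such a power is a cone, and any other open interval is an antichain. By
Theorem \ref{th:homdim} we get $\homdim(\cI_F)\le1$, with equality exactly when
$\Lambda$ is not totally ordered.
\end{proof}

If $k$ is not algebraically closed, take $F=xp$ with $p$ irreducible of degree at
least two. This proves Theorem \ref{th:D}(b). A concrete counterexample to the
conjecture is
\[
(x^3+xy^2)+(x,y)^4\subset\R[x,y].
\]
Over any field there are infinitely many nonproportional irreducible binary forms.
Taking $p_1=x$ and $p_2=y$ proves Theorem \ref{th:D}(c).

\subsection{Three variables}

\begin{prop}\label{prop:monomial}
Give $x,y,z$ the weights $3,4,5$. Let $\cI\subset k[x,y,z]$ be spanned by $x^2yz$ and
the monomials of weight at least $16$. Then $\cI$ is an integrally closed ideal with
$\homdim(\cI)=0$ and $\realiz(\cI)=2$.
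\end{prop}

\begin{proof}
The monomials of weight $15$ are $x^5$, $xy^3$, $z^3$ and $x^2yz$. Let $v_+$ and
$v_-$ be the monomial valuations with weights $(13,16,20)$ and $(11,16,20)$. On a
monomial of weight $e$ with $x$-exponent $a$, where $0\le a\le e/3$, they take the
values $4e\pm a$. Treating the cases $e\le14$, $e=15$ and $e\ge16$ separately gives
\[
\cI=\{v_+\ge62\}\cap\{v_-\ge58\}.
\]
One valuation does not suffice, because $x^5\cdot xy^3\cdot z^3=(x^2yz)^3$ and the
three factors on the left lie outside $\cI$.

We check condition (iv) of Theorem \ref{th:homdim}. Suppose that
$f_1g_2,f_2g_1\in\cI$ and $f_1g_1,f_2g_2\notin\cI$. The first two elements have
weighted order at least $15$, and the last two at most $15$. The two pairs have the
same product, so all four orders equal $15$. The weighted initial form of $f_1g_1$
therefore divides $(x^2yz)^2$. It has weight $15$, so it is a scalar multiple of
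$x^2yz$. Then $f_1g_1\in\cI$, a contradiction.
\end{proof}

\begin{prop}\label{prop:pencil}
Let $W=\langle F_1,F_2\rangle$ be a general pencil of complex ternary forms of degree
$d\ge3$. Then $\cI=W+\fm^{d+1}$ is integrally closed, $\homdim(\cI)=0$, and
$\realiz(\cI)\ge\binom{d+2}{2}-2$.
\end{prop}

\begin{proof}
The reducible forms have codimension $d-1\ge2$, so all nonzero members of $W$ are
irreducible. The pencil has $d^2$ distinct base points, and $(F_1,F_2)$ is their
homogeneous ideal.

For a base point $b$, let $v_b$ be the order function at the corresponding point of
the blow-up of the origin. Then $\cI=\{\ord\ge d\}\cap\bigcap_b\{v_b\ge d+1\}$, so
$\cI$ is integrally closed.

If $0<\ord f<d$, irreducibility gives $\{f\}^\perp=\fm^{d+1-\ord f}$. For all other
$f$, the ideal $\{f\}^\perp$ is $\cI$, $\fm$ or $\cO$. So $\Lambda$ is totally
ordered, and $\homdim(\cI)=0$.

Let $v$ be any valuation and $\mu=v(\fm)$. The forms $g$ with $v(g)>\mu\deg g$ span a
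homogeneous prime ideal $\mathfrak q\subsetneq\fm$. If $W\not\subset\mathfrak q$, then
$v(\cI)=d\mu$, and $v(g)\ge v(\cI)$ for all forms $g$ of degree $d$.

Otherwise $\mathfrak q$ is the ideal of a base point $b$. Choose a form $u$ which
vanishes at all base points except $b$, and not at $b$. If a form $g$ of degree $d$
vanishes at $b$, then $ug=a_1F_1+a_2F_2$ with forms $a_i$ of degree $\deg u$. Since
$v(u)=\mu\deg u\le v(a_i)$, we get $v(g)\ge v(\cI)$.

In both cases the inequality $v\ge v(\cI)$ imposes at most one linear condition on
the forms of degree $d$. A realization has to cut this space down to $W$, which has
codimension $\binom{d+2}{2}-2$.
\end{proof}

\end{document}
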